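\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the rainbow $r$-partite EKR conjecture]{A short proof of the rainbow $r$-partite Erd\H{o}s--Ko--Rado conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni and Howard conjectured that any $k$ hypergraphs contained in the
complete $r$-partite $r$-graph $[n]^r$, each having more than $(k-1)n^{r-1}$
edges, possess a rainbow matching. They proved this for $r\le 3$. We give a
proof of less than a page that is valid for all $n$, $r$ and $k$. It is an
induction on $r$, and its only tool is Birkhoff's theorem on doubly stochastic
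matrices.

We also give a short proof of the Hall-type theorem on bipartite graphs from
which Aharoni and Howard derived the case $r=3$.
\end{abstract}

\maketitle

\section{Motivation}

\subsection{Rainbow versions of the Erd\H{o}s--Ko--Rado theorem}
Write $[n]=\{1,\ldots,n\}$. By the theorem of Erd\H{o}s, Ko and Rado
\cite{ekr}, if $n\ge 2r$ then among any $\binom{n-1}{r-1}+1$ subsets of $[n]$ of
size $r$ there are two that are disjoint. Given two hypergraphs of this size,
one can even take one of the two disjoint edges from each \cite{mt,pyber}. For
more hypergraphs the corresponding notion is the following.

\begin{definition}
A {\em rainbow matching} for a system $(F_1,\ldots,F_k)$ of hypergraphs is a
sequence of pairwise disjoint edges $e_1\in F_1,\ldots,e_k\in F_k$.
\end{definition}

Huang, Loh and Sudakov \cite{hls} and Aharoni and Howard \cite{ah} asked whether
the number of edges that forces $k$ disjoint edges in one hypergraph also forces
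a rainbow matching in $k$ hypergraphs. Our subject is the $r$-partite form of
this question.

\subsection{The $r$-partite case}
We regard $[n]^r$ as the complete $r$-partite hypergraph with sides of size $n$.
Thus two edges are disjoint when they differ in every coordinate. The hypergraph
$[k-1]\times[n]^{r-1}$ does not have $k$ disjoint edges, so the bound in the
next conjecture cannot be lowered.

\begin{conjecture}[\cite{ah}]\label{conj}
If $F_1,\ldots,F_k\subseteq[n]^r$ and $|F_i|>(k-1)n^{r-1}$ for every $i$, then
$(F_1,\ldots,F_k)$ has a rainbow matching.
\end{conjecture}

The main result of \cite{ah} is that this holds for $r\le3$. The case $r=3$ is
obtained there from the following theorem, which is proved by a long analysis of
a greedy algorithm on shifted graphs.

\begin{theorem}[\cite{ah}]\label{halltype}
Let $F_1,\ldots,F_k\subseteq[n]^2$, and suppose that
\[
\sum_{i\in I}|F_i|>n|I|(|I|-1)\qquad\text{for every nonempty } I\subseteq[k].
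\]
Then $(F_1,\ldots,F_k)$ has a rainbow matching.
\end{theorem}

Conjecture \ref{conj} was later proved by Lu and Yu \cite{ly} for
$n>3(r-1)(k-1)$. Kiselev and Kupavskii \cite{kk} proved it for $k\ge470$, using
the concentration of the intersection of a hypergraph with a random perfect
matching. Kupavskii and Popova \cite{kp} studied conditions in which the $F_i$
have different sizes, and gave an algebraic proof for $r=2$ and prime $n$. As
far as we know, the general case has remained open, and the argument of
\cite{ah} has been the only one covering all $n$ and $k$ for $r=3$. We shall
prove:

\begin{theorem}\label{main}
Conjecture \ref{conj} holds for all positive integers $n$, $r$ and $k$.
\end{theorem}

The first move is the one made in \cite{ah}: assign distinct vertices of one
side to the $k$ hypergraphs, and pass to their links. There the assignment is
greedy, and the links satisfy a condition of a different kind, that of Theorem
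\ref{halltype}. Here the assignment is random, and we use a condition that the
links inherit unchanged, so that the move can be repeated $r$ times.

Sections \ref{injections}--\ref{proofmain} contain the whole proof of Theorem
\ref{main}. It needs neither shifting nor Theorem \ref{halltype}. Since the
latter is of interest in itself, we give a short proof of it in Section
\ref{bipartite}.

\section{Random injections}\label{injections}

Birkhoff's theorem \cite{birkhoff} says that a nonnegative square matrix in
which every row and every column sums to $1$ is a convex combination of
permutation matrices. We use its standard rectangular form.

\begin{lemma}\label{birk}
Let $k\le n$, and let $(x_{ij})$ be a nonnegative $k\times n$ matrix whose row
sums are $1$ and whose column sums are at most $1$. Then there is a random
injection $\pi:[k]\to[n]$ such that $\Pr(\pi(i)=j)=x_{ij}$ for all $i,j$.
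\end{lemma}

\begin{proof}
If $k<n$, append $n-k$ rows, each with the entry $(1-\sum_i x_{ij})/(n-k)$ in
column $j$. Now all rows and columns sum to $1$. Birkhoff's theorem gives a
random permutation of $[n]$, and we let $\pi$ be its restriction to $[k]$.
\end{proof}

\section{A density condition for rainbow matchings in $r$-partite hypergraphs}

\begin{notation}
Fix $n\ge k\ge1$ and let $m=n-k$. For $r\ge0$ and $F\subseteq[n]^r$ let
\[
p(F)=\frac{|F|}{n^r},\qquad q(F)=\frac{1-p(F)}{1+m\,p(F)}.
\]
Note that $0\le q(F)\le1$.
\end{notation}

\begin{theorem}\label{density}
If $F_1,\ldots,F_k\subseteq[n]^r$ satisfy $\sum_{i\le k}q(F_i)<1$, then
$(F_1,\ldots,F_k)$ has a rainbow matching.
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=0$ the only edge is the empty one. It belongs to
every $F_i$, because $q(F_i)<1$, and its $k$ copies are pairwise disjoint.

For $r\ge1$ consider the links $F_{ij}=\{e\in[n]^{r-1}\mid (e,j)\in F_i\}$,
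where $i\in[k]$ and $j\in[n]$. Write $p_i,q_i$ for $p(F_i),q(F_i)$, and
$p_{ij},q_{ij}$ for $p(F_{ij}),q(F_{ij})$. Let
\[
x_{ij}=\frac{1+mp_{ij}}{n(1+mp_i)}.
\]
Since $\sum_j p_{ij}=np_i$, we have
\begin{equation}\label{rows}
\sum_j x_{ij}=1\qquad\text{and}\qquad
\sum_j x_{ij}q_{ij}=\sum_j\frac{1-p_{ij}}{n(1+mp_i)}=q_i .
\end{equation}
Since $p_{ij}\le1$ and $\frac{1+m}{1+mp_i}=1+mq_i$, we also have
\[
\sum_i x_{ij}\le\sum_i\frac{1+mq_i}{n}\le\frac{k+m}{n}=1 .
\]
So Lemma \ref{birk} provides a random injection $\pi$ with
$\Pr(\pi(i)=j)=x_{ij}$. By \eqref{rows}, the expectation of
$\sum_i q_{i\pi(i)}$ is $\sum_i q_i<1$. Fix an injection $\pi$ for which
$\sum_i q_{i\pi(i)}<1$. By the induction hypothesis there are pairwise disjoint
edges $e_i\in F_{i\pi(i)}$, and then the edges $(e_i,\pi(i))\in F_i$ form a
rainbow matching.
\end{proof}

\begin{remark}
The formulas have a simple meaning. Give weight $n-k+1$ to each edge of $F_i$
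and weight $1$ to every other element of $[n]^r$. Then $q_i$ is the proportion
of the weight lying outside $F_i$, and $x_{ij}$ is the proportion lying on
tuples that end in $j$.

Two cases of Theorem \ref{density} are familiar. For $n=k$ it is the union bound
for a random ordered perfect matching. For $k=2$ its hypothesis is equivalent to
$(n-1)^2p_1p_2>(1-p_1)(1-p_2)$, and it becomes the Hoffman-type eigenvalue bound
for two sets with no edge between them (see \cite{haemers}), applied to the
$r$-th tensor power of $K_n$. The function $q$ interpolates between these cases.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The assumption is that $np(F_i)>k-1$ for every $i$, which in particular forces
$n\ge k$. It can be rewritten as
\[
k\bigl(1-p(F_i)\bigr)<1+(n-k)p(F_i),
\]
that is, $q(F_i)<1/k$. Hence Theorem \ref{density} applies. \qed

\section{The Hall-type condition for bipartite graphs}\label{bipartite}

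\subsection{Shifting}
A bipartite graph $F\subseteq[n]^2$ is {\em shifted} if $(x,y)\in F$ implies
$(x',y')\in F$ for all $x'\le x$ and $y'\le y$. The next lemma is standard. Its
method goes back to \cite{ekr}, and it is also used in \cite{ah}. We include the
proof.

\begin{lemma}\label{shift}
If $F_1,\ldots,F_k\subseteq[n]^2$ have no rainbow matching, then there are
shifted graphs in $[n]^2$, of the same respective sizes, that have no rainbow
matching.
\end{lemma}

\begin{proof}
Take vertices $x<y$ in the same side. In every $F_i$ replace the neighborhoods
of $x$ and $y$ by their union and their intersection, respectively. This
preserves $|F_i|$. Suppose that the new system has a rainbow matching. If it
represents some $F_j$ by an edge $yv$, then both $xv$ and $yv$ lie in the
original $F_j$. If it represents some $F_i$ by an edge $xu$, then $xu$ or $yu$
lies in the original $F_i$. So either this matching, or the one obtained from it
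by interchanging $x$ and $y$, is a rainbow matching for the original system, a
contradiction.

Every such operation that changes the system decreases the total sum of the
coordinates of its edges. We therefore reach a system that no operation changes,
and its graphs are shifted.
\end{proof}

\subsection{Proof of Theorem \ref{halltype}}
We use induction on $k$, the case $k=0$ being trivial. Suppose that there is no
rainbow matching. By Lemma \ref{shift} we may take the $F_i$ to be shifted. The
hypothesis for $I=[k]$ implies $n\ge k$. Call a vertex, in either side,
{\em $i$-heavy} if its degree in $F_i$ is at least $k$, and let $w_i$ be the
number of $i$-heavy vertices.

We first show that there are many heavy vertices. Theorem \ref{density}, applied
with $n=k$ to the graphs $F_i\cap[k]^2$, gives
$\sum_i|F_i\cap[k]^2|\le k^2(k-1)$. An edge of $F_i$ outside $[k]^2$ has an
endpoint larger than $k$, and by shiftedness its other endpoint is $i$-heavy. So
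there are at most $(n-k)w_i$ such edges, and
\[
nk(k-1)<\sum_i|F_i|\le k^2(k-1)+(n-k)\sum_i w_i .
\]
It follows that $\sum_i w_i>k(k-1)$.

Let $I\subseteq[k]$ be maximal under inclusion subject to
$\sum_{i\in I}w_i\le|I|(|I|-1)$, a condition that the empty set satisfies. Put
$a=|I|$. We have just seen that $I\ne[k]$, so by the induction hypothesis
$(F_i)_{i\in I}$ has a rainbow matching $R$. If $J\subseteq[k]\setminus I$ has
size $b\ge1$, then the maximality of $I$ gives
\[
\sum_{j\in J}w_j>(a+b)(a+b-1)-a(a-1)=b(2a+b-1).
\]
Hence $w_j\ge 2a+b$ for some $j\in J$, and at least $b$ of the $j$-heavy
vertices are not covered by $R$. By Hall's marriage theorem \cite{hall} we can
therefore reserve distinct vertices $v_j$, $j\notin I$, such that $v_j$ is
$j$-heavy and is not covered by $R$.

We finish greedily, as in the proof of the case $r=2$ of Conjecture \ref{conj}
in \cite{ah}. For each $j\notin I$ in turn, add to the matching an edge of $F_j$
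joining $v_j$ to a vertex that is neither covered nor reserved. This is possible
because $v_j$ has at least $k$ neighbors in $F_j$, while each of the other $k-1$
indices covers or reserves at most one vertex in the side opposite to $v_j$. The
result is a rainbow matching for $(F_1,\ldots,F_k)$, a contradiction. \qed

\section{A further conjecture}

Theorem \ref{density} lets large hypergraphs compensate for small ones, but it
does not account for all the conditions expected to force a rainbow matching.
The following was proposed by Kiselev and Kupavskii. A version for $r=2$ appears
already in \cite{ah}.

\begin{conjecture}[\cite{kk}]
If $F_1,\ldots,F_k\subseteq[n]^r$ and $|F_i|>i\,n^{r-1}$ for every $i$, then
$(F_1,\ldots,F_k)$ has a rainbow matching.
\end{conjecture}

It is proved in \cite{kp} for $n$ large in terms of $r$ and $k$. It does not
follow directly from Theorem \ref{density}: if $p(F_i)\sim i/n$ as $n\to\infty$,
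then $\sum_i q(F_i)$ tends to $\sum_{i\le k}\frac1{i+1}$, which exceeds $1$ for
$k\ge3$. It would be interesting to find a condition that covers these sizes and
can still be passed on to the links.

\begin{thebibliography}{99}

\bibitem{ah} R. Aharoni and D. Howard, A rainbow $r$-partite version of the
Erd\H{o}s--Ko--Rado theorem, {\em Combin. Probab. Comput.} 26 (2017), 321--337;
arXiv:1605.06752.

\bibitem{birkhoff} G. Birkhoff, Tres observaciones sobre el \'algebra lineal,
{\em Univ. Nac. Tucum\'an Rev. Ser. A} 5 (1946), 147--151.

\bibitem{ekr} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems
of finite sets, {\em Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{haemers} W. H. Haemers, Interlacing eigenvalues and graphs,
{\em Linear Algebra Appl.} 226--228 (1995), 593--616.

\bibitem{hall} P. Hall, On representatives of subsets, {\em J. London Math.
Soc.} 10 (1935), 26--30.

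\bibitem{hls} H. Huang, P.-S. Loh and B. Sudakov, The size of a hypergraph and
its matching number, {\em Combin. Probab. Comput.} 21 (2012), 442--450.

\bibitem{kk} S. Kiselev and A. Kupavskii, Rainbow matchings in $k$-partite
hypergraphs, {\em Bull. Lond. Math. Soc.} 53 (2021), 360--369; arXiv:2001.02181.

\bibitem{kp} A. Kupavskii and E. Popova, Satisfying sequences for rainbow
partite matchings, arXiv:2502.03105.

\bibitem{ly} H. Lu and X. Yu, On rainbow matchings for hypergraphs, {\em SIAM J.
Discrete Math.} 32 (2018), 382--393; arXiv:1611.01735.

\bibitem{mt} M. Matsumoto and N. Tokushige, The exact bound in the
Erd\H{o}s--Ko--Rado theorem for cross-intersecting families, {\em J. Combin.
Theory Ser. A} 52 (1989), 90--97.

\bibitem{pyber} L. Pyber, A new generalization of the Erd\H{o}s--Ko--Rado
theorem, {\em J. Combin. Theory Ser. A} 43 (1986), 85--90.

\end{thebibliography}

\end{document}
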